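\documentclass[11pt]{article}
\usepackage{enumerate,amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\title{Disjoint linear sets in a finite projective line and net replacement in Desarguesian planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Fq}{\F_q}
\newcommand{\Zn}{{\mathbb Z}_n}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\oW}{\overline W}
\newcommand{\tW}{\widetilde W}
\newcommand{\tD}{\widetilde D}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\AG}{AG}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
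\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\maketitle

\begin{abstract}
In \cite{CLZ}, Casarino, Longobardi and Zanella attach a translation plane to each scattered linear set of maximum rank in $\PG(1,q^n)$, by replacing one hyper-regulus of the Desarguesian spread. This paper determines which of these hyper-reguli can be replaced simultaneously, and shows that no other small replacement exists in prime dimension. For odd $n\ge7$ and $q\ge23$, all pairs of disjoint scattered linear sets of maximum rank are classified. If $n$ is moreover prime, the classification covers arbitrary linear sets of rank $n$. The bound on $q$ does not depend on $n$. It follows that a plane obtained by replacing at least two such hyper-reguli is an Andr\'e plane or comes from one pencil of Lunardon--Polverino polynomials. Conversely, for $n$ prime and any $q$, every spread that differs from the Desarguesian one in at most $q^n/4$ components arises from disjoint scattered linear sets. If $q$ is prime, the same holds for affine planes not assumed to be translation planes.
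\end{abstract}

\section{Introduction}

The subject of this paper is net replacement in the Desarguesian plane $\AG(2,q^n)$. An $n$-dimensional $\Fq$-subspace $W$ of $\F_{q^n}^2$ defines a linear set $L_W$ in $\PG(1,q^n)$. If $L_W$ is scattered, its points form a hyper-regulus of the Desarguesian spread, and this can be replaced by the subspaces $hW$, $h\in\F_{q^n}^*$. The resulting planes are studied in \cite{CLZ}, following \cite{LuPo01,JhJo08}. When $L_{W_1},\dots,L_{W_\ell}$ are scattered and pairwise disjoint, all of them can be replaced at once. The plane so obtained will be denoted by $\cA(W_1,\dots,W_\ell)$.

Two questions arise, both belonging to the programme of Bruck and Ostrom \cite{Br69,Os93}. Which linear sets are disjoint? Are there other ways of changing a small part of a Desarguesian plane?

The first question is known as the \emph{intersection problem}. For $n=2$ it concerns disjoint circles of an inversive plane, and for $n=3$ it is studied in \cite{CuEb05,BHJ}. For larger $n$ there are criteria for special families \cite{SVV22,ZiZu21}. Here it is solved in odd dimension for all linear sets without heavy points. Write $U_f=\{(x,f(x))\colon x\in\F_{q^n}\}$, and let $\N$ be the norm over $\Fq$.

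\begin{theorem}\label{t:disjoint}
Let $n\ge7$ be odd and $q\ge23$. Let $W_1,W_2$ be $n$-dimensional $\Fq$-subspaces of $\F_{q^n}^2$ such that all points of $L_{W_1}$ and $L_{W_2}$ have weight less than the least prime divisor of $n$. Then $L_{W_1}\cap L_{W_2}=\emptyset$ if and only if some element of $\GL(2,q^n)$ maps $W_1,W_2$ to $U_{f_1},U_{f_2}$, where either
\begin{enumerate}[(i)]
\item $f_j=a_jx^{q^{s_j}}$, with $(s_j,n)=1$, $a_j\ne0$ and $\N(a_1)\ne\N(a_2)$; or
\item $f_j=a_jx^{q^s}+b_jx^{q^{n-s}}$, with $(s,n)=1$ and
\[
a_1b_1^{q^s}=a_2b_2^{q^s}\neq0,\qquad \N(a_1)+\N(b_1)\ne\N(a_2)+\N(b_2).
\]
\end{enumerate}
\end{theorem}

The assumption on the weights holds for all scattered linear sets. For $n$ prime it only excludes linear sets consisting of one point. No classification of scattered linear sets is used; for the state of that problem see \cite{LoPe26}. On the contrary, the theorem shows that in its range a scattered linear set of a new type must meet every other scattered linear set of maximum rank.

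The second question has the following answer.

\begin{theorem}\label{t:converse}
Let $n$ be prime. Let $\cA$ be an affine plane with point set $\F_{q^n}^2$ that has all but at most $q^n/4$ of its parallel classes in common with $\AG(2,q^n)$. Assume that $q$ is prime, or that $\cA$ is the translation plane of a spread of $\Fq$-subspaces. Then $\cA=\cA(W_1,\dots,W_\ell)$ for some $\ell\ge0$ and some scattered subspaces $W_j$ with pairwise disjoint linear sets.
\end{theorem}

The two theorems lead to a list of the planes (Theorem \ref{t:planes} and Corollary \ref{c:planes}). Planes obtained from several hyper-reguli of the binomial form (ii) go back to Jha and Johnson \cite{JhJoM}. What is new here is that there are no others besides the Andr\'e planes. Theorem \ref{t:disjoint} fails for $n=5$ (Remark \ref{r:five}). For even $n$ only the structural Proposition \ref{p:pencil} is obtained, and the case $q<23$ is left open.

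The paper is arranged as follows. In Section \ref{s:not} a multilinear form is attached to each linear set. This form records the principal minors of a Dickson matrix, whose relevance to linear sets is known from \cite{CMP24,Pe24}. Theorem \ref{t:converse} is proved in Section \ref{s:nets}. In Section \ref{s:pencil} it is shown that the pencil spanned by the forms of two disjoint linear sets contains a norm. The required common point is produced by the Hodge index theorem, as in the classical proof of the Hasse--Weil bound, and this is why the bound on $q$ is absolute. Section \ref{s:class} completes the proof of Theorem \ref{t:disjoint}, and Section \ref{s:planes} deals with the planes.

\section{Notation and preliminaries}\label{s:not}

Let $n\ge2$, $F=\F_{q^n}$ and $V=F^2$, and let $K$ be an algebraic closure of $F$. Put $\theta_k=(q^k-1)/(q-1)$ and $\theta=\theta_n$. The letters $W,\tW$ denote $n$-dimensional $\Fq$-subspaces of $V$. The \emph{weight} of a point $P$ of $\PG(1,q^n)$ is $\dim_{\Fq}(W\cap P)$, and $L_W$ is the set of points of positive weight. The subspace $W$ is \emph{scattered} if all weights are at most one, and \emph{strict} if it is not linear over a larger subfield of $F$.

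The subspace $W$ is of \emph{pseudoregulus type} if $W=\{xe_1+x^{q^s}e_2\colon x\in F\}$ with $(s,n)=1$. In a suitable coordinate $L_W$ then has equation $\N(\mu)=1$, and $0,\infty$ are its \emph{transversal points}. It is a \emph{club} if some point, the \emph{head}, has weight $n-1$. In a suitable coordinate $L_W$ then consists of $\infty$ and the solutions of $\Tr(\mu)=1$.

Let $\omega$ be the determinant form on $V$, and let $W^\perp$ be the orthogonal complement of $W$ under $\Tr\circ\,\omega$. Every point has the same weight for $W$ and for $W^\perp$.

Embed $V$ in $\bigoplus_{i\in\Zn}V_i$, where $V_i=K^2$, by $(x,y)\mapsto(x^{q^i},y^{q^i})_i$, and let $\oW$ be the $K$-span of $W$. The set $V$ consists of the fixed vectors of the semilinear map $\varphi$ given by $(\varphi w)_{i+1}=w_i^q$. This map also acts on $(\PP^1)^n=\prod\PP(V_i)$ and on polynomials. A polynomial is called \emph{$\varphi$-stable} if $G^\varphi$ is proportional to $G$. The \emph{form of $W$} is the multilinear form
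\[
D_W(m_0,\dots,m_{n-1})=\det\bigl(\oW\to K^n,\ w\mapsto(\omega(w_i,m_i))_i\bigr),\qquad m_i\in V_i .
\]
It is defined up to a scalar and is $\varphi$-stable.

In suitable coordinates $W=U_f$ with $f=\sum a_ix^{q^i}$. Then $\oW=\{(x,Ax)\colon x\in K^n\}$, where $A=(a_{j-i}^{q^i})$ is the Dickson matrix of $f$. For $m_i=(1,\mu_i)$ one has $D_W=\pm\det(A-\diag\mu)$. The subspace $W^\perp$ corresponds to the transpose of $A$.

The following fact will be used repeatedly.
\begin{equation}\label{e:kron}
\parbox{0.85\textwidth}{A non-zero form of degree less than $q$ in each variable remains non-zero under the substitution $\mu_i=T^{q^i}$.}
\end{equation}

\begin{lemma}\label{l:zeros}
The zeros in $\PP^1(K)$ of $D_W(T,T^q,\dots,T^{q^{n-1}})$ are the points of $L_W$. A point of weight $w$ has multiplicity $\theta_w$.
\end{lemma}
\begin{proof}
At a point of weight $w$ the matrix defining $D_W$ has corank $w$, so the multiplicity is at least $1+q+\dots+q^{w-1}$. These numbers add up to $\theta$, which is the degree.
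\end{proof}

More generally, a \emph{system} on an index set $I$ is an $|I|$-dimensional subspace $X$ of $V_I=\bigoplus_{i\in I}V_i$ whose form $D_X$ is non-zero. In suitable coordinates it is the graph of a matrix $A$, and its dual $X^\perp$ is the graph of the transpose. For $S\subseteq I$ let $X_S=X\cap V_S$, and put
\[
\kappa(S)=\kappa_X(S)=|S|-\dim X_S=\rk A[S^c,S].
\]
The function $\kappa$ is submodular, and $\kappa_{X^\perp}(S)=\kappa_X(S^c)$. The projection of $X$ to $V_S$ has dimension $|S|+\kappa(S^c)$. Rado's theorem \cite{Ra42} therefore gives the following.
\begin{equation}\label{e:rado}
\parbox{0.85\textwidth}{Choose $n_i\le2$ general linear forms on each $V_i$. They are independent on $X$ if and only if $\sum_{i\in S}n_i\le|S|+\kappa(S^c)$ for all $S$.}
\end{equation}
The system is \emph{connected} if $\kappa(S)\ge1$ for all $S\ne\emptyset,I$. In that case the only elements of the torus $(K^*)^I$ preserving $X$ are the scalars. A \emph{split} is a partition of $I$ into two \emph{sides}, each of size at least two and with $\kappa\le1$.

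\begin{theorem}\cite{HaLo84,Lo86}\label{t:loewy}
Let $A$ and $B$ be matrices over a field with equal corresponding principal minors. If the graph of $A$ is connected and has no split, then $B$ is diagonally similar to $A$ or to its transpose. Equivalently, if $X$ is connected and has no split, every system with the same form is $\lambda X$ or $\lambda X^\perp$ for some $\lambda$ in the torus.
\end{theorem}

Let $m=(m_i)_{i\in S}$ satisfy $D_X(m,\cdot)\neq0$. The \emph{reduction} $X(m)$ is the projection to $V_{S^c}$ of $\{w\in X\colon w_i\in Km_i\text{ for }i\in S\}$. It is a system with form $D_X(m,\cdot)$, and $X(m)^\perp=X^\perp(m)$. For general $m$, Rado's theorem shows that its function $\kappa$ is
\[
\kappa_{\rm gen}(T)=\min_{J\subseteq S}\kappa(T\cup J).
\]
For $X=\oW$ the notation $W_S$ and $W(m)$ is used. In this case $\kappa$ is invariant under the translations of $\Zn$.

\begin{lemma}\label{l:strict}
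Let $W$ be strict. Then $\oW$ is connected and $D_W$ is irreducible. The rational map $\pi\colon w\mapsto([w_i])_i$ is birational from $\PP(\oW)$ to $D_W=0$, and remains birational when one coordinate is omitted. If $q\ge3$ and $\tW$ is strict with a non-proportional form, then $|L_W\cap L_{\tW}|\le2\theta_{n-1}$.
\end{lemma}
\begin{proof}
A minimal non-empty set with $\kappa=0$ is equal to or disjoint from each of its translates. So it is a coset of $d\Zn$ for some $d\mid n$, and then $W$ is $\F_{q^d}$-linear. Hence $d=1$ and $\oW$ is connected.

By \eqref{e:rado}, general values $m_k$, $k\ne j$, determine a unique point $[w]$ with $w_k\in Km_k$, and these $w_k$ are non-zero. So the image of $\pi$ is a hypersurface whose equation involves every variable and divides $D_W$. This proves the assertions on $D_W$ and $\pi$.

Finally, the resultant of the two forms with respect to $m_{n-1}$ is non-zero and has degree two in each other variable. Now apply \eqref{e:kron}.
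\end{proof}

Call $W$ \emph{light} if all weights are less than the least prime divisor of $n$. A light subspace and its dual contain no non-zero $\F_{q^d}$-subspace with $1<d\mid n$. If $W_C\neq0$ for a coset $C$ of $d\Zn$, the $\varphi$-conjugates of $W_C$ yield such a subspace. So a light subspace is strict and satisfies
\begin{equation}\label{e:light}
\kappa(C)=\kappa(C^c)=|C|\quad\text{for every coset $C$ of a proper subgroup of $\Zn$.}
\end{equation}
Call $W$ \emph{well connected} if it is strict and $\kappa(S)\ge2$ whenever $2\le|S|\le n-2$.

\begin{lemma}\label{l:three}
A light subspace is well connected, of pseudoregulus type, or a club.
\end{lemma}
\begin{proof}
The three properties are preserved by duality. Suppose that $W$ is not well connected. Among the sets with $2\le|S|\le n-2$ and $\kappa(S)=1$, for $W$ or for $W^\perp$, take one of least size, say for $W$. Then $|S|\le n/2$.

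If two sets with $\kappa=1$ meet and do not cover $\Zn$, their union and intersection have $\kappa=1$. So distinct translates of $S$ share at most one element. If $S$ had a non-trivial stabilizer it would be a coset, against \eqref{e:light}. Hence $|S|(|S|-1)\le n-1$.

Suppose that $S$ contains three elements $0,a,b$. Then $S\cup(S+a)$ and $S+b$ meet in $\{b,a+b\}$, and their union has $3|S|-3<n$ elements. This contradicts minimality. So it may be assumed that $S=\{0,s\}$, and $\oW$ contains a vector $f=\varphi^nf$ with support $S$. By \eqref{e:light}, $s$ generates $\Zn$.

Any $n-1$ of the vectors $\varphi^jf$ are independent. The map $x\mapsto\sum_jx^{q^j}\varphi^jf$ sends $F$ into $W$ and has the form $xe_1+x^{q^{-s}}e_2$. If the $n$ vectors are independent, $W$ is of pseudoregulus type. Otherwise the relation between them shows that $e_1$ and $e_2$ are parallel, and $W$ is a club.
\end{proof}

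\section{Replaceable nets in Desarguesian planes}\label{s:nets}

Two facts from \cite{BBBSS,Ba03} are needed. A set of $q^n$ points of $\AG(2,q^n)$ determining at most $q^n/2$ directions is a coset of an additive subgroup. If $W$ is strict, then $|L_W|\ge q^{n-1}+1$.

Let $\cD$ be the Desarguesian spread of $V$. In the next statement $n$ is arbitrary.

\begin{proposition}\label{p:nets}
Let $\cB$ be a spread of $V$ such that $|\cB\setminus\cD|\le q^n/4$ and all elements of $\cB\setminus\cD$ are strict $\Fq$-subspaces. Then their linear sets are scattered, and any two of them are equal or disjoint. Each of these linear sets belongs to exactly $\theta$ elements of $\cB$, and these have proportional forms.
\end{proposition}
\begin{proof}
Put $R=\cD\setminus\cB$ and assume $R\ne\emptyset$. The elements of $\cB\setminus\cD$ are $|R|$ in number, and their linear sets lie in $R$. Hence $q^{n-1}<q^n/4$, that is, $q\ge5$.

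Fix one of these linear sets $L$, and let $n_L$ be the number of components defining it. By Lemmas \ref{l:strict} and \ref{l:zeros}, these components have proportional forms and the same weights.

The points of $L$ contain $|L|\theta$ one-dimensional $\Fq$-subspaces. A component with linear set $L'\ne L$ covers at most
\[
|L\cap L'|+\theta-|L'|\le 3\theta_{n-1}<3\theta/q
\]
of them. Therefore $n_L\ge|L|-3|R|/q>q^{n-1}/4$. A point of weight at least two would give $n_L\le\theta/(q+1)<q^{n-1}/4$. So all the linear sets are scattered.

Repeating the count with $2\theta_{n-1}$ in place of $3\theta_{n-1}$ gives $n_L\ge\theta-2|R|/q>\theta/2$. A common point of $L$ and $L'$ would give $n_L+n_{L'}\le\theta$. Thus the linear sets are disjoint, and $n_L=\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:converse}]
A line of $\cA$ outside the common classes determines at most $q^n/4$ directions. So, under either assumption, all lines are cosets of $\Fq$-subspaces. The lines through a point $z$ give a spread $\cB_z$. Since $n$ is prime, Proposition \ref{p:nets} applies to it.

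Let $W,\tW\in\cB_z\setminus\cD$ have the same linear set. It will be shown that $\tW=hW$ for some $h\in F^*$.

Suppose first that $W$ is well connected. By Theorem \ref{t:loewy}, the span of $\tW$ is $\lambda\oW$ or $\lambda\oW^\perp$. The element $\lambda$ is unique up to a scalar, so it can be taken fixed by $\varphi$. Hence $\tW=hW$ or $\tW=hW^\perp$. For $n=2$ the two cases coincide. For odd $n$ the alternating form $\Tr(h^{-1}\omega(u,v))$ on $W$ has a radical. This means $W\cap hW^\perp\ne0$, so the second case cannot occur.

Otherwise, by Lemma \ref{l:three}, $W$ is of pseudoregulus type, say $W=U_{x^{q^s}}$. By the theorem of Carlitz and McConnel \cite{Mc63}, $\tW=U_{ax^{q^r}}$ with $\N(a)=1$. If $r\not\equiv s\pmod n$, then $W\cap\tW\ne0$. So again $\tW=hW$.

Thus $\cB_z$ contains all the multiples of each of its elements $W$. If $z'\in z+hW$, then $\cB_{z'}$ contains $hW$, and hence $W$. The subspaces $hW$ with $W\notin\cD$ generate $V$ additively, so $\cB_z$ does not depend on $z$.
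\end{proof}

\begin{remark}
For $n=2$ the same count works whenever $|R|<(q+1)(q+3)/4$. This is exactly the size of the net replaced by means of a Bruen chain \cite{Br78}, whose new components are halves of opposite reguli. So the bound is best possible for those $q$ for which such chains exist.
\end{remark}

\section{The pencil spanned by two disjoint linear sets}\label{s:pencil}

In this section $q\ge23$, the subspaces $W$ and $\tW$ are strict, and $L_W\cap L_{\tW}=\emptyset$. Their forms are denoted by $D$ and $\tD$.

\begin{theorem}\label{t:point}
If $n\ge3$, no irreducible component of $D=\tD=0$ in $(\PP^1)^n$ is $\varphi$-stable.
\end{theorem}
\begin{proof}
Suppose that $Z$ is such a component. Its function field has an automorphism sending $\mu_i$ to $\mu_{i+1}$ and acting as the $q$-th power on $K$. Put $y=(\mu_1,\dots,\mu_{n-3})$.

\emph{Step 1: a projection.} If $d\mu_j$ depends on $d\mu_0,\dots,d\mu_{j-1}$, then by symmetry so do all the $d\mu_i$. Hence any $n-2$ consecutive coordinates form a separating transcendence basis of $K(Z)$.

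The two coefficients of $D$ with respect to $m_{n-1}$ are coprime. If both vanished on $Z$, then $Z$ would be a union of lines in that coordinate direction, and hence in every coordinate direction. This is absurd. Let $H$ be a coefficient not vanishing on $Z$.

Omitting $\mu_{n-1}$ therefore maps $Z$ birationally onto a hypersurface $\Phi(\mu_0,y,\mu_{n-2})=0$. The form $\Phi$ divides the resultant of $D$ and $\tD$, so it has degree at most two in each variable. It is separable in $\mu_0$ and in $\mu_{n-2}$. By symmetry it has the same degree $c\in\{1,2\}$ in both.

\emph{Step 2: $\Phi$ is absolutely irreducible over $K(y)$.} Otherwise it is a product of two conjugate factors of bidegree $(1,1)$. These are defined over a separable quadratic extension $k_1$ of $K(y)$, and $K(Z)=k_1(\mu_0)=k_1(\mu_{n-2})$. The branch divisors of $K(Z)$ over $K(\mu_0,y)$ and over $K(y,\mu_{n-2})$ are then both pulled back from that of $k_1/K(y)$.

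The automorphism carries the first extension to the second. So the set of indices of the variables occurring in the branch divisor is invariant under $i\mapsto i+1$. As it lies in $\{1,\dots,n-3\}$, it is empty. This contradicts purity of the branch locus, because $(\PP^1)^{n-3}$ is simply connected.

The reducible forms of bidegree $(c,c)$ make up a union of varieties of degree at most $10$. For $c=2$ these are a two-to-one projection of the Segre variety $\PP^3\times\PP^3$ and two projections of $\PP^1\times\PP^5$. Each of them is cut out set-theoretically by forms of degree at most $10$. Put $y(T)=(T^q,\dots,T^{q^{n-3}})$. Since $q>20$, \eqref{e:kron} shows that the curve $\Phi(X,y(T),Y)=0$ is absolutely irreducible over $K(T)$.

\emph{Step 3: two disjoint sections.} Put $s=\theta_{n-2}$. The polynomial $\Phi(T,y(T),Y)$ has degree $c$ in $Y$ and degree at most $2s$ in $T$. So it has a root $z_1$ on a smooth projective curve $\Gamma$, of degree $e\le2$ over the $T$-line, such that $h=\deg z_1$ satisfies $ch\le2es$.

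The resultant of $\Phi$ and $H$ with respect to $\mu_{n-2}$ has degree at most four in each variable. Thus $H(T,y(T),z_1)\ne0$ by \eqref{e:kron}. Hence $Z$ has a point $p$ over $K(\Gamma)$, and also the point $\varphi p$, of the form
\[
p=(T,y(T),z_1,z_2),\qquad \varphi p=(z_2^q,y(T),T^{q^{n-2}},z_1^q).
\]
Let $\Sigma\subset\Gamma\times\PP^1\times\PP^1$ be the closure of the curve $\Phi(X,y(T),Y)=0$. This is an integral surface with the two sections
\[
\alpha=(T,z_1),\qquad\beta=(z_2^q,T^{q^{n-2}}).
\]
Apply \eqref{e:kron} to the discriminants of $\Phi$ in $Y$ and in $X$. It follows that both sections pass through smooth points of the generic fibre.

If $\alpha$ and $\beta$ met, then $Z$ would contain a point $(\tau,\tau^q,\dots,\tau^{q^{n-1}})$. By Lemma \ref{l:zeros}, $\tau$ would lie in $L_W\cap L_{\tW}$. So the sections are disjoint.

\emph{Step 4: the Hodge index theorem.} By adjunction, the relative dualizing sheaf of $\Sigma$ has degree at most $2es$ on any section. Pass to the minimal resolution of the normalization of $\Sigma$. There the relative canonical class is the pull-back of that sheaf minus an effective divisor lying over the singular locus. Hence
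\[
\alpha^2\ge-2es,\qquad\beta^2\ge-2es,\qquad\alpha\cdot\beta=0 .
\]
Let $\eta$ be the class of $Y=\text{const}$. Then $\eta^2=0$, $\eta\cdot\alpha=h$ and $\eta\cdot\beta=eq^{n-2}$. The classes $\eta-c\alpha$ and $\beta-\alpha$ are orthogonal to a fibre, so the intersection form is negative semidefinite on their span. The Cauchy--Schwarz inequality gives
\[
eq^{n-2}-h+c\alpha^2\le\sqrt{(2ch-c^2\alpha^2)(-\alpha^2-\beta^2)}\le\sqrt{48}\,es .
\]
Thus $q^{n-2}\le(5+\sqrt{48})s<12s$. This is impossible, since $q^{n-2}>(q-1)s$.
\end{proof}

\begin{proposition}\label{p:pencil}
Let $n\ge5$ and let $W$ be well connected. Then there are a divisor $d>1$ of $n$ and an irreducible multilinear form $G$ in the variables $m_i$, $i\in d\Zn$, stable under $\varphi^d$, such that after rescaling
\begin{equation}\label{e:pencil}
\tD=D+G\,G^\varphi\cdots G^{\varphi^{d-1}}.
\end{equation}
\end{proposition}
\begin{proof}
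Consider the form $J(w)=\tD(w_0,\dots,w_{n-1})$ of degree $n$ on $\oW$. It is $\varphi$-stable and has no non-zero root in $W$. By the Chevalley--Warning theorem it has no $\varphi$-stable factor of positive degree less than $n$.

Suppose that $J$ is irreducible. The minors of order $n-1$ of the matrix defining $D(w_0,\dots,w_{n-1})$ have degree $n-1$ and are not all zero. So they do not all vanish on $J=0$, and $\pi$ is generically injective on this hypersurface. Its image contradicts Theorem \ref{t:point}. Thus no irreducible factor of $J$ is $\varphi$-stable.

The form $J$ vanishes on each subspace $\Lambda_k=\{w\colon w_k=0\}$. Let $P$ be an irreducible factor vanishing on $\Lambda_0$, and let $d\ge2$ be the length of its $\varphi$-orbit. Put $S=\{k\colon P\text{ vanishes on }\Lambda_k\}$. Then $\deg P\le n/d$ and $S\supseteq d\Zn$.

For $i\ne j$ and general $m_k$ $(k\ne i,j)$, the conditions $w_k\in Km_k$ define a line $\ell_{ij}$ of $\PP(\oW)$. It meets each $\Lambda_k$, $k\ne i,j$, in one point. By \eqref{e:rado} and well-connectedness these points are distinct. Hence $\deg P\ge|S\setminus\{i,j\}|$ for all $i\ne j$. As $n/2<n-2$, the set $S$ misses two indices, and so $\deg P\ge|S|$. It follows that $d\mid n$, $S=d\Zn$ and $\deg P=n/d$. Also $J$ is proportional to the product of the conjugates of $P$.

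Let $x_k$ be the first coordinate of $w_k$, and fix $j\notin S$. By Lemma \ref{l:strict}, $P/\prod_{k\in S}x_k$ is a rational function of the $\mu_k$, $k\ne j$. On $\ell_{ij}$ it is constant if $i\notin S$, and is a polynomial of degree at most one in $\mu_i$ if $i\in S$. Therefore $P=G((w_k)_{k\in S})$ with $G$ multilinear, irreducible and $\varphi^d$-stable.

So a multiple of $\tD$ differs from $\prod_a G^{\varphi^a}$ by a form vanishing on $D=0$. This form is a multiple of $D$, and it is non-zero because $\tD$ is irreducible.
\end{proof}

\section{Classification of the disjoint linear sets}\label{s:class}

In this section $n\ge7$ is odd and $q\ge23$. Until the proof of Theorem \ref{t:disjoint}, $W$ and $\tW$ are light subspaces with disjoint linear sets, and $W$ is well connected. Thus \eqref{e:pencil} holds.

Put $k=n/d$, $G_a=G^{\varphi^a}$ and $S_a=a+d\Zn$. The sets $S_a$ will be called \emph{blocks}. Up to a scalar, $G$ induces a form of degree $k$ on the $2k$-dimensional $\F_{q^d}$-space $V$. By the Chevalley--Warning theorem, some point of $\PG(1,q^n)$ is a zero of every $G_a$. At this point $D=\tD\ne0$. So all the reductions at general zeros of the $G_a$ used below are defined.

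\begin{lemma}\label{l:reduce}
Let $X$ be a system and $G$ an irreducible multilinear form in the variables $m_i$, $i\in S$. Let $m$ be a general zero of $G$, and assume $D_X(m,\cdot)\ne0$. For $T\subseteq S^c$, either $\kappa_{X(m)}(T)=\kappa_{\rm gen}(T)$, or
\[
\kappa_{X(m)}(T)+1=\kappa_{\rm gen}(T)=\kappa(T)=\kappa(T\cup S).
\]
\end{lemma}
\begin{proof}
The projection $E$ of $X_{T\cup S}$ to $V_S$ has dimension $|S|-\kappa(T\cup S)+\kappa(T)$. Up to a constant, $\kappa_{X(m)}(T)$ is the rank of $E\to\bigoplus_{i\in S}V_i/Km_i$. The $i$-th row of this matrix is linear in $m_i$. Let $r$ be its generic rank.

If the rank drops on $G=0$, then $G$ divides all minors of order $r$. So $r=|S|$, and these minors are constant multiples of $G$. The rank therefore drops by exactly one. Moreover the generic kernel does not depend on $m$, and so it is zero. Hence $\dim E=|S|$, which gives the assertion.
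\end{proof}

Apply this to $W$ and a general zero $m$ of $G_a$. Then $W(m)$ is connected, and
\begin{equation}\label{e:cut}
\kappa_{W(m)}(T)=1,\quad 2\le|T|\le n-k-2\quad\Longrightarrow\quad\kappa(T)=\kappa(T\cup S_a)=2 .
\end{equation}

\begin{proposition}\label{p:kone}
One has $k=1$.
\end{proposition}
\begin{proof}
Suppose $k\ge3$. Recall that $k$ and $d$ are odd.

\emph{Step 1: no set with $\kappa\le2$ contains a block and misses a block.} Given such a set, intersect its translates under $d\Zn$. By submodularity and well-connectedness, the result is a proper non-empty union of blocks with $\kappa\le2$. Among such unions, for $W$ or $W^\perp$, take one of least size. Its size is at most $n/2$, and by the same argument any two translates that meet are equal. So it is a coset, against \eqref{e:light}.

\emph{Step 2: for a general zero $m$ of $G$, the system $W(m)$ has no split.} Let $T,T'$ be a split with $|T|\le|T'|$. By \eqref{e:cut}, $\kappa(T\cup S_0)=2$. Choose $C\supseteq S_0$ of least size with $\kappa(C)=2$. Then $|C^c|\ge|T'|\ge(n-k)/2$.

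By Step 1, $C$ has at least three distinct translates under $d\Zn$. The complements of two of them share at most one element, since otherwise their intersection would contradict minimality. So $3|C^c|-3\le n-k$. This forces $n=9$ and $k=|T|=|T'|=3$.

By \eqref{e:cut} and \eqref{e:light}, $T$ is not a block. Hence $T=\{a,a+3,b\}$ and $T'=\{a+6,b+3,b+6\}$, with $a,b$ in different blocks. By \eqref{e:cut}, $\oW$ contains vectors with supports exactly $T$, $T+3$, $T+6$ and $T'$. Inspection of the coordinates $b$, $a+3$, $a$ shows that they are independent. But $\dim W_{S_0^c}=3$ by \eqref{e:light}.

\emph{Step 3: comparison of the reductions.} On $G=0$ the forms $D$ and $\tD$ agree. Apply Theorem \ref{t:loewy} over the function field of $G=0$, and replace $W$ by $W^\perp$ if necessary. After conjugating by $\varphi$, one obtains for every $a$
\[
\tW(m)=\lambda^a(m)W(m)\qquad\text{for general zeros $m$ of $G_a$},
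\]
where $\lambda^a$ is a rational map to the torus of $S_a^c$.

Let $m'$ be a general zero of $G_b$, with $b\ne a$. The system $W(m,m')$ on $R=(S_a\cup S_b)^c$ is connected. Indeed, suppose that a proper non-empty $T\subset R$ has $\kappa=0$ in it. After intersecting $T$ with a translate if necessary, $|R\setminus T|\ge2$. Lemma \ref{l:reduce}, applied to $W(m)$, gives $\kappa_{W(m)}(T\cup S_b)=1$. Then $\kappa(T\cup S_b)=2$ by \eqref{e:cut}, against Step 1.

Consequently $\lambda^a_i/\lambda^a_j=\lambda^b_i/\lambda^b_j$ for $i,j\in R$. The two sides depend on different variables, so both are constant. For $d\ge5$ it follows that $\lambda^0$ is constant up to a scalar factor.

\emph{Step 4: the same holds for $d=3$.} Multiply the span of $\tW$ by a constant element of the torus. By Step 3, $\lambda^0$ may then be assumed to be $1$ on $S_1$ and a rational function $\rho$ on $S_2$.

By \eqref{e:light}, the spaces $W(m)$ and $\tW(m)$ have dimension $2k$ for all $m$. So their Pl\"ucker vectors $p(m)$ and $\tilde p(m)$ are regular. Consider a Pl\"ucker coordinate involving exactly $r$ basis vectors of $V_{S_2}$. It satisfies $\tilde p=\gamma\rho^{r-k}p$, with $\gamma$ the same for all coordinates. The factor $\gamma$ is constant, because the forms involve only coordinates with $r=k$ and are proportional with constant ratio.

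If $\rho$ is not constant, it vanishes on a divisor of the normalization of $G=0$. This divisor has dimension $k-2\ge1$. On it all coordinates of $p$ with $r<k$ vanish, so $\dim W(m)_{S_2}\ge k$. By \eqref{e:light}, $W_{S_0\cup S_2}$ has dimension $k$ and projects injectively to $V_{S_0}$. Its projection must then be $\bigoplus Km_i$. This determines $m$, a contradiction.

\emph{Step 5: conclusion.} After the constant rescaling, $\tW(m)=W(m)$ for all zeros $m$ of $G$. The sum of the spaces $W(m)$ is the projection of $\oW$ to $V_{S_0^c}$, and their intersection is $W_{S_0^c}$. By \eqref{e:light}, $\oW$ identifies the quotient of these two spaces with $V_{S_0}$. The same holds for $\tW$.

Hence the span of $\tW$ is $(g\oplus1)\oW$, for some $g\in\GL(V_{S_0})$ preserving $\bigoplus Km_i$ whenever $G(m)=0$. As $k\ge3$, any two of the $m_i$ vary independently on $G=0$. So $g$ lies in the torus, and $\tD$ is proportional to $D$. This is absurd.
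\end{proof}

Thus $G$ is linear, and its zero is a point of $\PG(1,q^n)$ outside both linear sets. Take this point as $\infty=\langle(0,1)\rangle$, and let $A$ and $B$ be the Dickson matrices of $W$ and $\tW$. Equation \eqref{e:pencil} now says:
\begin{equation}\label{e:minors}
\text{$A$ and $B$ have the same proper principal minors, and $\det A\ne\det B$.}
\end{equation}
Let $\cE_A=\{s\ne0\colon A_{0s}\ne0\}$. The digraph of $A$ has an arc $i\to j$, of weight $A_{ij}$, when $j-i\in\cE_A$. Call $A$ \emph{tridiagonal} if $\cE_A\subseteq\{s,-s\}$ for some $s$.

\begin{proposition}\label{p:tri}
Both $A$ and $B$ are tridiagonal, and $\cE_A=\cE_B$.
\end{proposition}
\begin{proof}
The weight of a directed cycle is the product of the weights of its arcs. The \emph{cycle sum} of a set is the sum of the weights of the cycles with that vertex set. By \eqref{e:minors} and induction, $A$ and $B$ have the same cycle sums on proper subsets, and different ones on $\Zn$. A shortest cycle is the only cycle on its vertex set. Hence $A$ and $B$ have the same girth.

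\emph{Step 1: if one of the matrices is tridiagonal, so is the other.} Let $M$ be the tridiagonal one and $M'$ the other. If $|\cE_M|=1$, the girth is $n$, and so $|\cE_{M'}|=1$. This does not occur, as $W$ is well connected.

So $\cE_M=\{\pm s\}$, and the $2$-cycles show that $\pm s\in\cE_{M'}$. Suppose that $js$ or $-js$ lies in $\cE_{M'}$, with $2\le j<n/2$ minimal. Only one of the two can occur, again by the $2$-cycles. Then $\{0,s,\dots,js\}$ carries exactly one cycle of $M'$ and none of $M$. Hence $\cE_{M'}=\cE_M$.

From now on assume that neither matrix is tridiagonal. Let $A^{[l]}$ be obtained by deleting row and column $l$. It is the reduction at $m_l=\infty$, so it is connected, that is, its digraph is strongly connected. Its splits are called \emph{splits at $l$}. Note that $B$ may be replaced by its transpose.

\emph{Step 2: it is impossible that $A$ and $B$ have the same arcs and give the same weight to every non-Hamiltonian cycle.} Assume the contrary. Some Hamiltonian cycle $C$ has different weights in $A$ and $B$. As $A$ is not tridiagonal, there is an arc $i\to j$ with $i,j$ not adjacent on $C$. Choose a vertex $l$ outside the segment of $C$ from $i$ to $j$.

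The arc and the segment can be closed up by one and the same path avoiding $l$. So the ratio of the $A$-weight to the $B$-weight is the same for both. Replacing the segment by the arc turns $C$ into a shorter cycle. Hence $C$ has ratio one, a contradiction.

If there were no split at $0$, Theorem \ref{t:loewy} and conjugation by $\varphi$ would lead to exactly this situation. So a split at $0$ exists.

\emph{Step 3: a side of size two at $0$ has the form $\{\pm\sigma\}$, where $\sigma$ generates $\Zn$.} Let $T$ be such a side and $C=T\cup\{0\}$. There are non-zero $x,x'$ supported on $T$ such that $f=(x,Ax)\in\oW$ and $f'=(x',A^{\mathsf T}x')\in\oW^\perp$ are supported on $C$. By well-connectedness both supports equal $C$.

Suppose that a difference $j-i$ occurs only once in $C$. The supports of $\varphi^{-i}f$ and $\varphi^{-j}f'$ then meet only in $0$. Orthogonality gives
\[
x_i=0\iff x'_j=0 .
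\]
As $x'_0=0$ and $x\ne0$, some difference is repeated. So $C$ is an arithmetic progression. Its step $\sigma$ generates $\Zn$ by \eqref{e:light}, and the difference $2\sigma$ occurs only once. If $0$ were an end of $C$, then $x$ would be supported on the middle term, and $A$ would be tridiagonal. So $T=\{\pm\sigma\}$.

Call such a $\sigma$ a \emph{twin step} of $A$. There are two possibilities.
\begin{enumerate}[(a)]
\item One of $x_{\pm\sigma}$ is zero. Then $\cE_A=\{\sigma,2\sigma\}$ up to sign, and the girth is at least four. Call $A$ \emph{sparse} in this case.
\item All of $x_{\pm\sigma}$ and $x'_{\pm\sigma}$ are non-zero. Then columns $\pm\sigma$ of $A$ are proportional outside $C$. So $\cE_A$ contains $\{\sigma,3\sigma,\dots,(n-2)\sigma\}$ or its negative, and the girth is at most three.
\end{enumerate}

\emph{Step 4: every split at $0$ has a side of size two.} For disjoint sets put $r(P,P')=\rk A[P,P']+\rk A[P',P]$. The standard rank inequality gives
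\[
r(P\cap Q,P'\cup Q')+r(P\cup Q,P'\cap Q')\le r(P,P')+r(Q,Q').
\]
Among the splits $T,T'$ at $0$ with both sides of size at least three, take one with $t=|T|$ minimal. For $j\in T$, translate it to a split $Y,Y'$ at $j$, labelled so that $0\in Y$. Put $P=T\cap Y$.

Suppose $P\ne\emptyset$. Then $|T\cap Y'|\le t-2$, and so $|T'\cap Y'|\ge2$. By well-connectedness $r(T\cup Y,T'\cap Y')\ge4$, whence $r(P,T'\cup Y')=0$. Thus outside $P$ only $0$ and $j$ are joined to $P$. Now $P\cup\{j\}$ is a side at $0$ and $P\cup\{0\}$ is a side at $j$. If $|P|\ge2$, then $P$ is a side both at $0$ and at $j$.

By Step 3, $|P|=1$ would make $j$ a generator with $3j=0$. If $|P|=2$, then $0$ and $j$ would both be the midpoint of $P$. Finally, $|P|\ge3$ contradicts minimality. So $P=\emptyset$.

Since $A^{[0]}$ is connected, $r(T\cup Y',T'\cap Y)\ge2$. Hence $r(T\setminus\{j\},T'\cup Y)\le2$, and $T\setminus\{j\}$ is a side at $j$. Thus $t=3$, and each element of $T$ is the midpoint of the other two. This gives a twin step of order three, a contradiction.

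\emph{Step 5: if $\tW$ is well connected, $A$ and $B$ have a common twin step.} Steps 2--4 apply to $B$ as well, so it has a twin step $\sigma'$. Suppose that $\sigma'$ is not a twin step of $A$. For each twin pair $\{\pm\sigma\}$ of $A$, reduce both $A^{[0]}$ and $B^{[0]}$ at a general value of $m_{-\sigma}$. At least $(n+1)/2\ge4$ indices remain.

For a set $Y$ containing $\sigma$, submodularity gives $\kappa(Y\cup\{-\sigma\})\le\kappa(Y)$ in $A^{[0]}$, and likewise in its dual. So a split of the reduced matrix lifts to a split of $A^{[0]}$ that keeps each twin pair together. By Steps 3 and 4, the reduction of $A^{[0]}$ therefore has no split. It is also connected. But $\{\pm\sigma'\}$ is still a side in the reduction of $B^{[0]}$. This contradicts Theorem \ref{t:loewy}.

If $\tW$ is not well connected, it is of pseudoregulus type or a club. Its span then contains a vector $(x,Bx)$ supported on a pair $\{0,s\}$, with $s$ a generator. Both $x_0$ and $x_s$ are non-zero: the head of a club is not $\infty$, and a transversal point at $\infty$ would make $B$ tridiagonal. So two columns of $B$ are proportional outside this pair, and $\cE_B=\Zn\setminus\{0\}$.

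\emph{Step 6: neither matrix is sparse.} If one is sparse, so is the other, because the girths are equal. By Step 5, after transposing $B$ if necessary, $\cE_A=\cE_B=\{\sigma,2\sigma\}$. A cycle of length less than $n$ then winds around once, so it is determined by its vertex set. This is excluded by Step 2.

\emph{Step 7: conclusion.} Let $\sigma$ be a twin step of $A$, common to $B$ if $\tW$ is well connected. Put $C=\{0,\pm\sigma\}$. The span of $\tW$ contains a non-zero vector $u$, supported outside $C$, whose first coordinates are non-zero throughout its support. If $\tW$ is not well connected, take a translate of the vector supported on a pair. Otherwise take $\varphi^{3\sigma}\tilde f+\varphi^{4\sigma}\tilde f$, where $\tilde f$ is the vector of Step 3 for $B$. Its support is $\{2\sigma,\dots,5\sigma\}$. Both choices are possible because $n\ge7$.

Choose finite points $m_i$, $i\notin C$, with $u_i\in Km_i$. Then $\tD(m,\cdot)=0$. By \eqref{e:minors}, $D(m,\cdot)$ is a non-zero constant as a polynomial in the $\mu_i$, $i\in C$. So $W(m)=\{(My,y)\colon y\in K^C\}$, where all principal minors of the $3\times3$ matrix $M$ vanish. The digraph of $M$ is therefore acyclic.

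Now $f\in W(m)$ and $f'\in W(m)^\perp$. By (b), the rows $\pm\sigma$ and the columns $\pm\sigma$ of $M$ are non-zero. An acyclic digraph has a source and a sink, so row $0$ and column $0$ vanish. But then $\sigma$ and $-\sigma$ form a $2$-cycle. This final contradiction proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:disjoint}]
In cases (i) and (ii) the two Dickson matrices have the same cycle sums on proper subsets and different ones on $\Zn$. So the polynomials $\det(A-\diag\mu)$ differ by a non-zero constant, and the linear sets are disjoint.

Conversely, let the linear sets be disjoint. Suppose that one of the subspaces is well connected. By Proposition \ref{p:tri}, $f_j=c_jx+a_jx^{q^s}+b_jx^{q^{n-s}}$ with $a_jb_j\ne0$, and $(s,n)=1$ by strictness. By \eqref{e:minors}, $c_1=c_2$, and this term is removed by a change of coordinates. The $2$-cycles and the Hamiltonian cycles give the two conditions in (ii).

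Otherwise, by Lemma \ref{l:three}, each linear set is given by an equation $\N(\rho_j(\mu))=1$ or $\Tr(\rho_j(\mu))=1$, with $\rho_j$ a M\"obius transformation. Two clubs with the same head meet. Two sets of pseudoregulus type with the same transversal points give (i).

In all other cases, count the common points by means of characters, omitting the at most four transversal points and heads. There are at most $q^2$ sums. The trivial one is at least $q^n-3$. Every other one is at most $2q^{n/2}$ in absolute value, by Weil's bound \cite{We48}. As $q^n-3>2q^{2+n/2}$, the linear sets meet, a contradiction.
\end{proof}

\begin{remark}\label{r:five}
The theorem does not extend to $n=5$. For $u,v\in\Fq^*$ put
\[
f_{u,v}=u^2v\,x^q+u^{-1}v^2x^{q^2}+uv^{-2}x^{q^3}+u^{-2}v^{-1}x^{q^4},\qquad p=u^5,\quad r=v^5 .
\]
All $2$-cycles have weight one. The cycle sums on three points are $p+p^{-1}$ and $r+r^{-1}$. Those on four points are $2+(p+p^{-1})(r+r^{-1})$. So $f_{u,v}$ and $f_{1/u,v}$ have the same proper principal minors. Their determinants differ by
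\[
\pm(p-p^{-1})(r-r^{-1})(p+p^{-1}-r-r^{-1}).
\]
Whenever this is non-zero, the two linear sets are disjoint.

The pair is not of type (i) or (ii). Neither matrix is tridiagonal, so the pencil would contain a second product of linear forms. This would force the $2$-cycles to vanish.
\end{remark}

\section{Translation planes obtained by multiple replacement}\label{s:planes}

Let $n>3$, $(s,n)=1$ and $ab\ne0$. The polynomial $ax^{q^s}+bx^{q^{n-s}}$ is scattered if and only if $\N(a)\ne\N(b)$, and then it is not of pseudoregulus type \cite{LuPo01,Za19}.

\begin{theorem}\label{t:planes}
Let $n\ge7$ be odd, $q\ge23$ and $\ell\ge2$. Let $W_1,\dots,W_\ell$ be scattered, with pairwise disjoint linear sets. Up to a change of coordinates, $W_j=U_{f_j}$ for all $j$, where either
\begin{enumerate}[(1)]
\item $f_j=a_jx^{q^{s_j}}$, the norms $\N(a_j)$ are distinct, and $\cA(W_1,\dots,W_\ell)$ is an Andr\'e plane; or
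\item $f_j=a_jx^{q^s}+b_jx^{q^{n-s}}$, the element $a_jb_j^{q^s}\ne0$ does not depend on $j$, and the $2\ell$ norms $\N(a_j),\N(b_j)$ are distinct.
\end{enumerate}
In particular, more than $(q-1)/2$ pairwise disjoint scattered linear sets of maximum rank always give an Andr\'e plane.
\end{theorem}
\begin{proof}
Apply Theorem \ref{t:disjoint} to the pairs $W_1,W_j$. If $W_1$ is of pseudoregulus type, all the $W_j$ share its transversal points, and (1) holds.

Otherwise each pair is of type (ii) with respect to some point $\infty_j$. It suffices to show that these points coincide. If two of them differ, then for some $c\in F$ the inverse of $f_1-cx$ has the form $c'x+a'x^{q^{s'}}+b'x^{q^{n-s'}}$, with $a'b'\ne0$ and $(s',n)=1$. Compose the two trinomials.

If $s'=\pm s$, the term of index $2s$ survives. Otherwise the term of index $s+s'$ can cancel only if $s'=-2s$ or $s=-2s'$. The term of index $s-s'$ can cancel only if $s'=2s$ or $s=2s'$. Together these conditions give $n\mid4$ or $n\mid5$, which is false.

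So all the $W_j$ have the form (ii) in the same coordinates. The pairs $\{\N(a_j),\N(b_j)\}$ consist of distinct elements and have the same product and different sums. Hence they are disjoint, and $2\ell\le q-1$.
\end{proof}

The last assertion is a counterpart, in higher dimension, of the theorem of Orr and Thas that the flocks of a Miquelian inversive plane are linear \cite{Or73,Th73}. Theorems \ref{t:converse} and \ref{t:planes} together give the following.

\begin{corollary}\label{c:planes}
Let $n\ge7$ be prime and $q\ge23$. A non-Desarguesian plane satisfying the assumptions of Theorem \ref{t:converse} is one of the following: a plane $\cA_f$ of \cite{CLZ}, associated with a single scattered polynomial; an Andr\'e plane; a plane as in Theorem \ref{t:planes}(2).
\end{corollary}

\begin{remark}
The linear sets of $U_f$ and $U_g$ are disjoint exactly when $f(x)y-xg(y)$ is the multiplication of a presemifield. This is the construction of Ball, Ebert and Lavrauw \cite{BEL07} in rank two.

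In case (ii), put $z=a_1x^{q^s}y-a_2xy^{q^s}$. The multiplication is then $z-(b_2^{q^s}z/a_1)^{q^{n-s}}$. So in both cases of Theorem \ref{t:disjoint} one obtains an isotope of a field or of a generalized twisted field. For $n$ prime and $q$ large with respect to $n$, this last conclusion also follows from Menichetti's theorem \cite{Me96}. Here it holds for every $q\ge23$.
\end{remark}

\begin{thebibliography}{99}\small
\bibitem{Ba03} S. Ball, The number of directions determined by a function over a finite field, J. Combin. Theory Ser. A 104 (2003).
\bibitem{BEL07} S. Ball, G. Ebert, M. Lavrauw, A geometric construction of finite semifields, J. Algebra 311 (2007).
\bibitem{BHJ} S.G. Barwick, A.M.W. Hui, W.-A. Jackson, The intersection of two linear sets of rank 3 in $\PG(1,q^3)$, arXiv:2607.17493.
\bibitem{BBBSS} A. Blokhuis, S. Ball, A.E. Brouwer, L. Storme, T. Sz\H{o}nyi, On the number of slopes of the graph of a function defined on a finite field, J. Combin. Theory Ser. A 86 (1999).
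\bibitem{Br69} R.H. Bruck, Construction problems of finite projective planes, in: Combinatorial Mathematics and its Applications, Univ. North Carolina Press, 1969.
\bibitem{Br78} A.A. Bruen, Inversive geometry and some translation planes, I, Geom. Dedicata 7 (1978).
\bibitem{CLZ} V. Casarino, G. Longobardi, C. Zanella, Scattered linear sets in a finite projective line and translation planes, arXiv:2205.06634.
\bibitem{CMP24} B. Csajb\'ok, G. Marino, V. Pepe, On the maximum field of linearity of linear sets, Bull. Lond. Math. Soc. (2024).
\bibitem{CuEb05} C. Culbert, G.L. Ebert, Circle geometry and three-dimensional subregular translation planes, Innov. Incidence Geom. 1 (2005).
\bibitem{HaLo84} D.J. Hartfiel, R. Loewy, On matrices having equal corresponding principal minors, Linear Algebra Appl. 58 (1984).
\bibitem{JhJo08} V. Jha, N.L. Johnson, A new class of translation planes constructed by hyper-regulus replacement, J. Geom. 90 (2008).
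\bibitem{JhJoM} V. Jha, N.L. Johnson, Translation planes constructed by multiple hyper-regulus replacement.
\bibitem{Lo86} R. Loewy, Principal minors and diagonal similarity of matrices, Linear Algebra Appl. 78 (1986).
\bibitem{LoPe26} G. Longobardi, V. Pepe, The classification of maximum scattered linear sets of $\PG(1,q^5)$, arXiv:2609.35617.
\bibitem{LuPo01} G. Lunardon, O. Polverino, Blocking sets and derivable partial spreads, J. Algebraic Combin. 14 (2001).
\bibitem{Mc63} R. McConnel, Pseudo-ordered polynomials over a finite field, Acta Arith. 8 (1963).
\bibitem{Me96} G. Menichetti, $n$-dimensional algebras over a field with a cyclic extension of degree $n$, Geom. Dedicata 63 (1996).
\bibitem{Or73} W.F. Orr, The Miquelian inversive plane $IP(q)$ and the associated projective planes, Ph.D. thesis, Univ. of Wisconsin, 1973.
\bibitem{Os93} T.G. Ostrom, Hyper-reguli, J. Geom. 48 (1993).
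\bibitem{Pe24} V. Pepe, On subspaces defining linear sets of maximum rank, preprint, 2024.
\bibitem{Ra42} R. Rado, A theorem on independence relations, Quart. J. Math. 13 (1942).
\bibitem{SVV22} J. Sheekey, G. Van de Voorde, J.F. Voloch, On the product of elements with prescribed trace, J. Aust. Math. Soc. 112 (2022).
\bibitem{Th73} J.A. Thas, Flocks of finite egglike inversive planes, in: Finite Geometric Structures and their Applications, Cremonese, Rome, 1973.
\bibitem{We48} A. Weil, On some exponential sums, Proc. Nat. Acad. Sci. USA 34 (1948).
\bibitem{Za19} C. Zanella, A condition for scattered linearized polynomials involving Dickson matrices, J. Geom. 110 (2019).
\bibitem{ZiZu21} G. Zini, F. Zullo, On the intersection problem for linear sets in the projective line, Discrete Math. 344 (2021).
\end{thebibliography}

\end{document}
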